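\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Friedel Sum Rule for Local Perturbations]{The Friedel Sum Rule for Integrable Potentials\\ and Local Trace Class Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

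\begin{abstract}
We prove that the excess charge of an impurity in a free Fermi gas on $\re^n$ equals the spectral shift function at every positive energy. This holds for every Schr\"odinger operator for which the trace formula defines that function, and for every integrable potential with form-small negative part. It was known for potentials bounded by $C\jap{x}^{-\alpha}$ with $\alpha>n+3$. Sharp cutoffs, embedded eigenvalues, and other perturbations with finite propagation speed are allowed. Locality cannot be omitted: for a suitable rank one perturbation, the excess charge diverges on a whole interval of energies.
\end{abstract}

\maketitle

\section{Introduction}

An impurity in a Fermi gas at zero temperature disturbs the density at all distances. The disturbance oscillates, and in general it is not absolutely integrable. Friedel \cite{Fr} found that its total amount, the excess charge $Z(\lambda)$, can nevertheless be read off from the scattering matrix at the Fermi energy $\lambda$:
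\[
\det S(\lambda)=e^{2\pi iZ(\lambda)}.
\]
This paper asks for which impurities the rule is true.

Let $H_0=-\triangle$ on $L^2(\re^n)$, $n\ge1$, let $H$ be the Hamiltonian with the impurity, and let $E_H(\lambda)$ be its spectral projection for $(-\infty,\lambda]$. Since $E_H(\lambda)-E_{H_0}(\lambda)$ is typically not even compact \cite{P}, one defines $Z(\lambda)$ as the limit of
\[
Z_R(\lambda)=\Tr\left[\vartheta_R(E_H(\lambda)-E_{H_0}(\lambda))\vartheta_R\right],
\]
where $\vartheta_R$ is a spatial cutoff which tends to $1$. The spectral shift function (SSF) $\xi$ is defined by
\begin{equation}\label{trace}
\Tr[f(H)-f(H_0)]=-\int f'(\lambda)\xi(\lambda)\,d\lambda,\qquad f\in C_0^\infty(\re),
\end{equation}
and $\xi=0$ near $-\infty$. With this choice of sign, the Birman--Krein formula reads $\det S=e^{2\pi i\xi}$ almost everywhere. Thus the sum rule, with its integer part included, is the assertion
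\begin{equation}\label{FSR}
\lim_{R\to\infty}Z_R(\lambda)=\xi(\lambda).
\end{equation}
After smoothing in $\lambda$ this follows at once from \eqref{trace}. The problem is to prove it at a fixed energy.

Following the preprint \cite{KK}, Kohmoto, Koma and Nakamura \cite{KKN} proved \eqref{FSR} for $\lambda>0$, smooth cutoffs $\vartheta(x/R)$, and $H=H_0+V$ with
\begin{equation}\label{decay}
|V(x)|\le C\jap{x}^{-\alpha},\qquad \jap{x}=(1+|x|^2)^{1/2},
\end{equation}
where $\alpha>n+3$. We know of no later improvement of this range. On the other hand, the SSF exists and is continuous on $(0,\infty)$ as soon as $\alpha>n$; see Yafaev \cite{Y07}. Frank and Pushnitski \cite{FP} proved that $f(H)-f(H_0)$ is of trace class for certain nonsmooth $f$ and for $V$ in certain subspaces of $L^1$, but their $f$ cannot have a jump. For concentric $\delta$-shells, Kaminaga \cite{Ka} recently obtained the sum rule with a regularization in energy, and did not treat the version with a spatial cutoff.

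We show that \eqref{FSR} needs no decay assumption beyond the existence of the SSF. By a \emph{Schr\"odinger operator} we mean a form sum $H=-\triangle+V$, where $V\in L^1_{\rm loc}(\re^n)$ is real and its negative part is $H_0$-form bounded with relative bound less than one. We write $\cI_1$ and $\cI_2$ for the trace class and the Hilbert--Schmidt class, and we fix $M\ge1$ with $H+M\ge1$. We assume \emph{one} of the following conditions.
\begin{itemize}
\item[(A)] $H$ is a Schr\"odinger operator, and $f(H)-f(H_0)\in\cI_1$ for all $f\in C_0^\infty(\re)$.
\item[(B)] $H$ is a Schr\"odinger operator, and $V\in L^1(\re^n)$.
\item[(C)] $H$ is self-adjoint and bounded below on $L^2(\Omega)$, $\Omega\subset\re^n$, and
\[
(H+M)^{-\ell}-(H_0+M)^{-\ell}\in\cI_1
\]
for some $\ell>0$. Moreover, for some $c>0$,
\[
\one_{O}\cos\bigl(t\sqrt{H+M}\bigr)\one_{O'}=0\quad\text{whenever }\dist(O,O')>c|t|.
\]
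Here functions of $H$ are extended by zero to $L^2(\re^n)$.
\end{itemize}
Condition (A) says only that the left-hand side of \eqref{trace} makes sense. In (B) nothing is assumed to be of trace class, and the trace in \eqref{trace} is taken with a spatial cutoff (Corollary~\ref{cor:ssf}). The finite propagation speed in (C) holds for magnetic potentials, uniformly elliptic metrics, Dirichlet and Neumann obstacles, and $\delta$-shells.\footnote{\ It follows from the Davies--Gaffney bound for the heat semigroup; see \cite{Si}.}

We also allow more general cutoffs. Let $\vartheta_R$, $R\ge1$, be real, uniformly bounded Borel functions of compact support which tend to $1$ locally uniformly. Let $o_R(j)$ be the oscillation of $\vartheta_R$ on the closed cube $j+[0,1]^n$, $j\in\ze^n$. We call the family \emph{admissible} if, for some $C,\delta>0$,
\begin{equation}\label{adm}
\sum_{|j-k|\le\rho}o_R(j)\le C\rho^{n-\delta}\qquad(k\in\ze^n,\ \rho\ge1,\ R\ge1).
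\end{equation}
This holds with $\delta=1$ for $\vartheta(x/R)$, where $\vartheta\in C_0^\infty$ and $\vartheta(0)=1$. It also holds with $\delta=1$ for the indicator functions of balls, cubes, or any bounded convex sets exhausting $\re^n$. From now on $\vartheta_R$ is admissible.

Our main result, Theorem~\ref{thm:main}, is that \emph{under any one of {\rm(A), (B), (C)}, the sum rule \eqref{FSR} holds for every $\lambda>0$, uniformly on compact subsets of $(0,\infty)$}. At an embedded eigenvalue, $\xi$ is taken to be right-continuous. In the scale \eqref{decay} this gives the optimal range $\alpha>n$. One might expect \eqref{FSR} to hold, at least almost everywhere, for all trace class perturbations, local or not. Theorem~\ref{thm:counter} disproves this for $n\ge2$.

The proof has two steps. First, locality turns the trace class property into summability of trace norms over pairs of unit cubes. Second, we bound the product of two free resolvents and the cutoff between two cubes, uniformly in the positions of the cubes. As in \cite{KKN}, we exploit the direction in which the resolvent propagates. We estimate the product only after integrating over the imaginary part of the energy, and for this reason no weights are needed.

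Section~\ref{sec:SSF} contains the first step and the construction of the SSF. The sum rule is proved in Section~\ref{sec:FSR}, and the counterexample is given in Section~\ref{sec:counter}.

\section{The Spectral Shift Function for Local Perturbations}\label{sec:SSF}

We write $p=-i\nabla$, and use the same letter for the momentum variable. The letter $\Pi$ stands for an operator $\phi(p)$ with real $\phi\in C_0^\infty(\re^n)$. We set
\[
D_f=f(H)-f(H_0),\qquad b_R=1-\vartheta_R^2 .
\]
Since $b_R\to0$ strongly, $b_RB$ and $Bb_R$ tend to zero in $\cI_q$ if $B\in\cI_q$, $q=1,2$.

For $a\in\re^n$ let $B^a=e^{-ia\cdot x}Be^{ia\cdot x}$. For $q=1,2$, let $\cA_q$ be the set of $B\in\cI_q$ such that $a\mapsto B^a$ is $C^\infty$ in the norm $\|\cdot\|_q$. Define $\cA_\infty$ in the same way, with bounded operators and the operator norm. These spaces are complete for the seminorms $\|\partial_a^\gamma B^a\|_q$, which do not depend on $a$.

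By the Leibniz rule, $\cA_\infty$ is a $*$-algebra, $\cA_1\subset\cA_2$ are $*$-ideals in it, and $\cA_2\cA_2\subset\cA_1$. If $B\in\cA_\infty$ is invertible, then $B^{-1}\in\cA_\infty$. Fourier multipliers whose symbols are bounded together with all derivatives belong to $\cA_\infty$, and $v\Pi\in\cA_2$ if $v\in L^2$. We call $u$ \emph{rapidly decreasing} if $\jap{x}^Nu\in L^2$ for all $N$. Finite rank operators formed from such functions belong to $\cA_1$.

Let $\one_j$ be the indicator function of $j+[0,1)^n$. For every $N$,
\begin{align}
\|\one_jB\one_k\|&\le C_N\jap{j-k}^{-N}&&\text{if }B\in\cA_\infty,\label{blockB}\\
\sum_{j,k\in\ze^n}\jap{j-k}^N\|\one_jB\one_k\|_1&\le C_N&&\text{if }B\in\cA_1,\label{blockD}
\end{align}
where $C_N$ is controlled by finitely many seminorms. Indeed, let $[x]=\sum_j j\one_j(x)$. Since $x-[x]$ is bounded, the periodic function $a\mapsto e^{-ia\cdot[x]}Be^{ia\cdot[x]}$ is smooth in the relevant norm. Hence its Fourier coefficients $\sum_k\one_{k+m}B\one_k$ decay rapidly in $m$. The operator norm of such a coefficient is the supremum of the norms of its terms, and its trace norm is the sum of their trace norms.

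Fix $\Lambda>0$. Choose a real $g\in C_0^\infty(\re)$ which is nonincreasing on $[-M,\infty)$ and equals $\Lambda+1-s$ for $s\in[-M,\Lambda]$. Put
\[
A_0=\Lambda+1-g(H_0),\qquad A_1=\Lambda+1-g(H).
\]
Then $F(A_0)=F(H_0)$ and $F(A_1)=F(H)$ for every bounded Borel function $F$ which vanishes on $[\Lambda,\infty)$.

\begin{prop}\label{prop:red}
Assume {\rm(A), (B)} or {\rm(C)}. There is a unitary operator $U$ with $U-1\in\cI_2$ such that $A=U^*A_1U$ satisfies $A-A_0\in\cA_1$ and
\begin{equation}\label{same}
\lim_{R\to\infty}\ \sup_F\bigl|\Tr[\vartheta_RF(A)\vartheta_R]-\Tr[\vartheta_RF(H)\vartheta_R]\bigr|=0.
\end{equation}
The supremum is over Borel functions $F$ with $|F|\le1$ which vanish on $[\Lambda,\infty)$, and both operators in \eqref{same} are of trace class.
\end{prop}

We recall the classical facts about bounded self-adjoint $A,A_0$ with $A-A_0\in\cI_1$.\footnote{\ See \cite{Y}, Chapters 6 and 8, where the SSF has the opposite sign.} There is a unique compactly supported $\xi(\cdot;A,A_0)\in L^1(\re)$ for which the analogue of \eqref{trace} holds for all smooth $f$. The wave operators $W_\pm(A,A_0)$ exist and are complete, and $\det S=e^{2\pi i\xi}$ almost everywhere on the absolutely continuous spectrum.

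\begin{cor}\label{cor:ssf}
Assume {\rm(A), (B)} or {\rm(C)}. There is a unique $\xi\in L^1_{\rm loc}(\re)$, vanishing near $-\infty$, such that
\[
\lim_{R\to\infty}\Tr[\vartheta_RD_f\vartheta_R]=-\int f'(\lambda)\xi(\lambda)\,d\lambda,\qquad f\in C_0^\infty(\re).
\]
It equals $\xi(\cdot;A,A_0)$ on $(-\infty,\Lambda)$, and $\det S(\lambda;H,H_0)=e^{2\pi i\xi(\lambda)}$ for almost every $\lambda>0$. Under {\rm(A)} or {\rm(C)} it is the SSF defined by \eqref{trace}.
\end{cor}

\begin{proof}
If $\supp f\subset(-\infty,\Lambda)$, the limit equals $\Tr[f(A)-f(A_0)]$ by \eqref{same}. Hence the functions $\xi(\cdot;A,A_0)|_{(-\infty,\Lambda)}$ are consistent as $\Lambda$ varies, and they define $\xi$. Since $U-1$ is compact, $W_\pm(A_1,A_0)=UW_\pm(A,A_0)$. By the intertwining property, these operators coincide with $W_\pm(H,H_0)$ at energies below $\Lambda$. So the pairs $(H,H_0)$ and $(A,A_0)$ have the same scattering matrix on $(0,\Lambda)$. Finally, $D_f\in\cI_1$ under (A), and also under (C) by \S\ref{ss:C}.
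\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We use the following three properties, proved in Lemma~\ref{lem:P} below: for all $f\in C_0^\infty(\re)$ and all $\Pi$,
\begin{equation}\label{P}
D_f\in\cA_2,\qquad \Pi D_f\Pi\in\cA_1,\qquad \|\Pi b_RD_f\Pi\|_1\to0 .
\end{equation}
The two factors $\Pi$ may be taken different, since we can apply \eqref{P} with a symbol which equals $1$ on both supports.

Choose a real $h\in C_0^\infty(\re)$ with $h=1$ on $\supp g$. Write $g_0=g(H_0)$ and $h_0=h(H_0)$, and choose $\Pi$ with $\Pi h_0=h_0$. Set
\[
K=[D_h,\Pi],\qquad U=e^K .
\]
Then $K=-K^*\in\cA_2$ and $U-1-K\in\cA_1$. Let $\equiv$ denote equality modulo $\cA_1$. We have $Kg_0=D_hg_0-\Pi D_hg_0\equiv D_hg_0$. This and its adjoint give
\[
Ug_0U^*\equiv g_0+[K,g_0]\equiv g_0+D_hg_0+g_0D_h .
\]
On the other hand,
\[
g(H)=(h_0+D_h)(g_0+D_g)(h_0+D_h)\equiv g_0+D_hg_0+g_0D_h,
\]
because $h_0D_gh_0\in\cA_1$. Therefore $A-A_0=g_0-U^*g(H)U\in\cA_1$.

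The operators $h(H)\vartheta_R$ and $h(H)U\vartheta_R$ are Hilbert--Schmidt, since $h_0\vartheta_R$, $D_h$ and $U-1$ are. Also $F(H)=h(H)F(H)h(H)$ and $F(A)=U^*F(H)U$. Thus both operators in \eqref{same} are of trace class, and the difference of their traces is
\[
-\Tr\bigl[F(H)\,h(H)[U,b_R]U^*h(H)\bigr].
\]
We show that $h(H)[U,b_R]U^*h(H)\to0$ in $\cI_1$. Since $\|[U,b_R]\|_2\to0$, we may replace $h(H)$ and $U^*h(H)$ by $h_0$, from which they differ by Hilbert--Schmidt operators. Since $U-1-K\in\cI_1$, we may then replace $[U,b_R]$ by $[K,b_R]$. What remains consists, up to sign, of
\[
h_0b_RKh_0=h_0b_RD_hh_0-h_0b_R(\Pi D_hh_0)
\]
and its adjoint. Both terms on the right tend to zero in $\cI_1$ by \eqref{P}.
\end{proof}

\begin{lem}\label{lem:P}
Under {\rm(A)} or {\rm(C)}, $D_f\in\cA_1$ for all $f\in C_0^\infty(\re)$. Under each of {\rm(A), (B), (C)}, the properties \eqref{P} hold.
\end{lem}

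Clearly $D_f\in\cA_1$ implies \eqref{P}. We prove the lemma in the next two subsections.

\subsection{Operators with finite propagation speed}\label{ss:C}

Assume (C). We use the wave equation calculus of Cheeger, Gromov and Taylor \cite{CGT}. Put $L=\sqrt{H+M}$ and $L_0=\sqrt{H_0+M}$.

For a Schwartz function $F$, let $\Phi(s)=F(s^{-1/(2\ell)})$ for $s>0$ and $\Phi(s)=0$ for $s\le0$, multiplied by a fixed smooth cutoff equal to $1$ on $[0,1]$. The $C^3$ norm of $\Phi$ is bounded by a Schwartz seminorm of $F$. By Duhamel's formula,
\begin{equation}\label{duh}
\|F(L)-F(L_0)\|_1\le C\|L^{-2\ell}-L_0^{-2\ell}\|_1\int|t\hat\Phi(t)|\,dt ,
\end{equation}
and this too is bounded by a Schwartz seminorm of $F$.

Take $F(s)=f(s^2-M)$. An even dyadic partition of $\hat F$ gives $F=\sum_{m\ge0}F_m$, where $F_m$ is even, $\supp\hat F_m\subset[-2^{m+1},2^{m+1}]$, and each Schwartz seminorm of $F_m$ is $O(2^{-mN})$ for all $N$. By \eqref{duh}, the operators $B_m=F_m(L)-F_m(L_0)$ satisfy $\|B_m\|_1=O(2^{-mN})$. By finite propagation speed, the kernel of $B_m$ is supported in $|x-y|\le\rho_m:=C2^m$.

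Choose a Schwartz function $\kappa$ with $\int\kappa(a)e^{-ia\cdot y}da=1$ for $|y|\le1$. Comparing kernels, we find
\[
B_m^{a}=\int\rho_m^n\,\kappa(\rho_m(a'-a))\,B_m^{a'}\,da' .
\]
Hence $B_m\in\cA_1$ and $\|\partial_a^\gamma B_m^a\|_1\le C_\gamma\rho_m^{|\gamma|}\|B_m\|_1$. The series $D_f=\sum_mB_m$ therefore converges in $\cA_1$.

\subsection{Schr\"odinger operators}

Let $r(z)=(H-z)^{-1}$, $r_0(z)=(H_0-z)^{-1}$, $v=|V|^{1/2}$ and $\sigma=\operatorname{sgn}V$. We call a continuous family in $\cA_q$, indexed by $z\in\co\setminus\re$, \emph{temperate} if each seminorm is bounded by a power of $|\Im z|^{-1}$ for bounded $z$. We use the Helffer--Sj\"ostrand formula\footnote{\ See \cite{DS}, Chapter 8.}
\[
f(H)=\frac1\pi\int_\co\bar\partial\tilde f(z)\,r(z)\,d^2z,
\]
where $\tilde f\in C_0^\infty(\co)$ and $\bar\partial\tilde f=O(|\Im z|^N)$ for all $N$. Such an integral of a family temperate in $\cA_q$ belongs to $\cA_q$.

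The form domain $\cF=\{u\in H^1(\re^n): vu\in L^2\}$ is invariant under $e^{ia\cdot x}$. The operator $H^a=H+2a\cdot p+|a|^2$ is a polynomial in $a$ with values in the bounded maps $\cF\to\cF^*$, and $\|r(z)\|_{\cF^*\to\cF}\le C|\Im z|^{-1}$ for bounded $z$. Regard $v$ and $p$ as bounded maps $\cF\to L^2$. Differentiating $(H^a-z)^{-1}$ in $a$, we see that
\begin{equation}\label{temp}
r(z),\quad pr(z),\quad r(z)v^*,\quad vr(z)v^*\quad\text{are temperate in }\cA_\infty .
\end{equation}
In particular $D_f\in\cA_\infty$.

The following observation removes a momentum cutoff.

\smallskip
$(*)$ \emph{Let $q=1$ or $2$. If $\Pi D_f\in\cA_q$ for all $\Pi$ and $f$, then $D_f\in\cA_q$ for all $f$.}
\smallskip

To see this, note that $D_f$ is bounded from $L^2$ to $H^1$. It is thus a norm limit of operators $\Pi D_f$, and so it is compact. Take a real $h\in C_0^\infty(\re)$ with $hf=f$. Expanding $f(H)=f(H)h(H)$ gives
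\[
D_f(1-D_h)=f(H_0)D_h+D_fh(H_0)\in\cA_q .
\]
Choose a finite rank $B\in\cA_1$ with $\|D_h-B\|<1$. Then $D_f(1-D_h+B)\in\cA_q$, and $1-D_h+B$ is invertible in $\cA_\infty$. This proves $(*)$.

\smallskip
\emph{Case} (A). Put $W=r(-M)-r_0(-M)$. For $h\in C_0^\infty((-M,\infty))$ we have
\[
h(H_0)W=D_{h/(\cdot+M)}-D_h\,r(-M)\in\cI_1 .
\]
Hence $\Pi W\in\cI_1$ for every $\Pi$. Let $B=2a\cdot p+|a|^2-z-M$. The identities
\[
r(z)^a=r(-M)(1-Br(z)^a),\qquad r_0(z)^a=(1-r_0(z)^aB)r_0(-M)
\]
imply
\[
\bigl[\Pi(r(z)-r_0(z))\bigr]^a=\Pi^a(1-r_0(z)^aB)\,(\Pi_1W)\,(1-Br(z)^a),\qquad |a|<1,
\]
where $\Pi_1$ is chosen so that $\Pi^a\Pi_1=\Pi^a$ for $|a|<1$. The factor $\Pi_1W$ is of trace class and does not depend on $a$ or $z$. The other factors are controlled by \eqref{temp}. So $\Pi(r(z)-r_0(z))$ is temperate in $\cA_1$, and $\Pi D_f\in\cA_1$. By $(*)$, $D_f\in\cA_1$.

\smallskip
\emph{Case} (B). Now $v\in L^2$. The operator $r_0(z)$ is convolution with the free Green function $k_z$, whose $L^1$ norm is bounded by a power of $|\Im z|^{-1}$ for bounded $z$. For real $b\in L^\infty$, the operator $r_0(z)b\Pi$ therefore maps $L^2$ into $H^2\cap L^\infty\subset\cF$. Put $Y_b(z)=vr_0(z)b\Pi$. Minkowski's inequality, applied to its kernel, gives
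\begin{equation}\label{Yb}
\|Y_b(z)\|_2^2\le C\int|V(x)|\,(|k_z|*|b|)(x)^2\,dx .
\end{equation}
For $b=1$, the family $Y_1(z)$ is temperate in $\cA_2$.

The resolvent identity, which is valid on these vectors in the sense of forms, reads
\begin{equation}\label{res1}
(r(z)-r_0(z))b\Pi=-r(z)v^*\sigma Y_b(z).
\end{equation}
Applying $v$, we get $vr(z)b\Pi=(1-vr(z)v^*\sigma)Y_b(z)$. The adjoint of this identity at $\bar z$, combined with \eqref{res1} for $b=1$, yields
\begin{equation}\label{res2}
\Pi b(r(z)-r_0(z))\Pi=-Y_b(\bar z)^*\bigl(\sigma-\sigma vr(z)v^*\sigma\bigr)Y_1(z).
\end{equation}
By \eqref{res1} and \eqref{temp}, $D_f\Pi\in\cA_2$. Taking adjoints and using $(*)$, we obtain $D_f\in\cA_2$. By \eqref{res2} with $b=1$, $\Pi D_f\Pi\in\cA_1$.

Finally, \eqref{Yb} shows that $\|Y_{b_R}(z)\|_2\to0$ for each $z$, and that this norm is bounded by a power of $|\Im z|^{-1}$ uniformly in $R$. Hence \eqref{res2} and dominated convergence give $\|\Pi b_RD_f\Pi\|_1\to0$. This completes the proof of Lemma~\ref{lem:P}.\qed

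\section{The Sum Rule at Every Positive Energy}\label{sec:FSR}

\begin{thm}\label{thm:main}
Assume {\rm(A), (B)} or {\rm(C)}. The positive eigenvalues of $H$ have finite multiplicities and do not accumulate in $(0,\infty)$. The SSF has a right-continuous representative on $(0,\infty)$ whose only discontinuities are jumps at these eigenvalues, equal to their multiplicities. For this representative and every admissible family of cutoffs,
\[
\lim_{R\to\infty}Z_R(\lambda)=\xi(\lambda)\qquad\text{for all }\lambda>0,
\]
uniformly on compact subsets of $(0,\infty)$.
\end{thm}

\begin{rem}
The theorem covers \eqref{decay} for all $\alpha>n$. For $V=\jap{x}^{-n}$, the usual pseudodifferential functional calculus shows that $f(H)$ has the symbol $f(|p|^2+V(x))+O(\jap{x}^{-n-1}\jap{p}^{-n-1})$. Hence
\[
\Tr[\vartheta_RD_f\vartheta_R]=(2\pi)^{-n}\int f'(|p|^2)\,dp\int\vartheta_R^2V\,dx+O(1).
\]
So for $\alpha=n$ even the smoothed excess charge can diverge, and then there is no SSF.
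\end{rem}

\begin{rem}
Let $n=1$, and let $H$ be the Laplacian with a Dirichlet condition at the origin. It satisfies (C), and the density of $E_H(\lambda)-E_{H_0}(\lambda)$ is $-\sin(2\sqrt\lambda|x|)/(2\pi|x|)$. This is not absolutely integrable, so some restriction on the cutoffs, such as \eqref{adm}, is necessary. Also $\xi=-1/2$ on $(0,\infty)$, while $Z_R(0)=0$. Thus the theorem does not extend to $\lambda=0$.
\end{rem}

\subsection{Resolvents between unit cubes}

Fix $\Lambda$ and $A_0$ as in Section~\ref{sec:SSF}, and a compact interval $I\subset(0,\Lambda)$. Unless otherwise stated, $z=\lambda+i\e$ with $\lambda\in I$ and $0<\e\le1$. We put $G(z)=(A_0-z)^{-1}$.

Choose real $\eta_1,\dots,\eta_L\in C_0^\infty(\{0<|p|^2<\Lambda\})$ whose sum is $1$ near $\{|p|^2\in I\}$. We arrange that every $p\in\supp\eta_\nu$ makes an angle at most $\pi/12$ with a fixed unit vector $\omega_\nu$. Set
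\[
G_\nu(z)=\eta_\nu(p)r_0(z)\quad(\nu\ge1),\qquad G_0(z)=G(z)-\sum_{\nu\ge1}G_\nu(z).
\]
Let $\Gamma_\nu$ be the closed cone of vectors making an angle at most $\pi/6$ with $\omega_\nu$, and let $\Gamma_0=\emptyset$.

\begin{lem}\label{lem:free}
For $0\le\nu\le L$ and all $N$,
\[
\|\one_jG_\nu(z)\one_k\|\le\frac{C\,\one_{\Gamma_\nu}(j-k)}{\jap{j-k}^{(n-1)/2}\jap{\e(j-k)}}+C_N\jap{j-k}^{-N}.
\]
Each $\one_jG_\nu(z)\one_k$ extends norm continuously to $\lambda\in I$, $0\le\e\le1$.
\end{lem}

\begin{proof}
The symbol of $G_0(z)$ is bounded with all its derivatives, uniformly and continuously up to $\e=0$. So for $\nu=0$ the claim follows from \eqref{blockB}.

Let $\nu\ge1$. The expression of $k_z$ by a Hankel function gives
\begin{equation}\label{hankel}
|\partial_z^{\,l}k_z(x)|\le C|x|^{l-(n-1)/2}e^{-c\e|x|}\qquad(|x|\ge1,\ l=0,1).
\end{equation}
On $|x|\le1$ these functions have a fixed integrable majorant, and for $x\ne0$ they are continuous in $z$ up to $\e=0$. The convolution kernel of $G_\nu(z)$ is the convolution of $k_z$ with a Schwartz function. It is therefore jointly continuous up to $\e=0$, and by Peetre's inequality it is bounded by $C\jap{x}^{-(n-1)/2}\jap{\e x}^{-1}$.

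The same kernel equals
\[
\frac{i}{(2\pi)^n}\int_0^\infty e^{itz}\int e^{i(x\cdot p-t|p|^2)}\eta_\nu(p)\,dp\,dt .
\]
Suppose that $j-k\notin\Gamma_\nu$, that $|j-k|$ is large, and that $x\in j-k+[-1,1]^n$. Then the angle between $x$ and $\omega_\nu$ is at least $\pi/8$, so $|x-2tp|\ge c(|x|+t)$ on $\supp\eta_\nu$. Integration by parts bounds the inner integral by $C_N(|x|+t)^{-N-1}$. The kernel is thus $O(|x|^{-N})$ for these $x$.
\end{proof}

We use the space $X$ and its dual $X^*$, with the norms
\[
\|u\|_X=\sum_j\|\one_ju\|,\qquad\|u\|_{X^*}=\sup_j\|\one_ju\| .
\]
Note that $X\subset L^1\cap L^2$. We say that $u_m\to u$ \emph{locally} if $u_m$ is bounded in $X^*$ and converges to $u$ in $L^2_{\rm loc}$.

By Lemma~\ref{lem:free}, the operators $G_\nu(z)$ and $G_\nu(\bar z)=G_\nu(z)^*$ are uniformly bounded from $X$ to $X^*$, and so are their boundary values $G_\nu(\lambda\pm i0)$. If $z_m\to\lambda+i0$ and $\varphi_m\to\varphi$ in $X$, then $G(z_m)\varphi_m\to G(\lambda+i0)\varphi$ locally. By \eqref{blockB}, $A_0$ acts on $X^*$ and preserves local convergence. By \eqref{blockD}, every $D\in\cA_1$ is compact from $X^*$ to $X$, and $Du_m\to Du$ in $X$ if $u_m\to u$ locally. For such $D$ we put
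\[
d_k=\sum_l\|\one_kD\one_l\|_1,\qquad\text{so that}\quad\sum_kd_k<\infty .
\]

The next lemma adapts Agmon's argument \cite{A} to these spaces. Compare Ionescu and Schlag \cite{IS}, who treat other classes of perturbations without pointwise decay.

\begin{lem}\label{lem:lap}
Let $A=A_0+D$ with $D=D^*\in\cA_1$, and let $\lambda_0$ be an interior point of $I$.
\begin{itemize}
\item[(i)] The space $\ker(A-\lambda_0)$ has finite dimension and consists of rapidly decreasing functions.
\item[(ii)] If this space is trivial, then $I$ can be shrunk to a neighborhood of $\lambda_0$ so that $\|\one_j(A-z)^{-1}\one_k\|\le C$ for all $j$, $k$ and $z$. In particular, $A$ then has no eigenvalue in $I$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $u\in X^*$ solves
\begin{equation}\label{hom}
u=-G(\lambda_0+i0)Du .
\end{equation}
We claim that $u$ is rapidly decreasing and $Au=\lambda_0u$.

Put $\varphi=-Du\in X$. The number $\jap{\varphi,u}=-\jap{Du,u}$ is real, and $\hat\varphi$ is continuous. Therefore
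\[
0=\lim_{\e\downarrow0}\Im\jap{\varphi,G(\lambda_0+i\e)\varphi}=c\int_{|p|^2=\lambda_0}|\hat\varphi|^2,\qquad c>0 .
\]
So $\hat\varphi$ vanishes on this sphere. It follows that $G_\nu(\lambda_0+i0)\varphi=G_\nu(\lambda_0-i0)\varphi$ for each $\nu$, and we may use either boundary value to estimate $\one_jG_\nu\varphi$.

Let $|k|<|j|/2$, so that the angle between $j-k$ and $j$ is less than $\pi/6$. If $j\cdot\omega_\nu\le0$, then $j-k\notin\Gamma_\nu$, and we use the upper boundary value. If $j\cdot\omega_\nu>0$, then $k-j\notin\Gamma_\nu$, and we use the lower one. Lemma~\ref{lem:free} gives
\[
\|\one_ju\|\le C\sum_{|k|\ge|j|/2}\|\one_k\varphi\|+C_N\jap{j}^{-N}.
\]
Let $m(\rho)=\sup_{|j|\ge\rho}\|\one_ju\|$. Insert $\one_k\varphi=-\sum_l\one_kD\one_lu$, and use \eqref{blockD} for the terms with $|l|<\rho/4$. We obtain
\[
m(\rho)\le C\,m(\rho/4)\sum_{|k|\ge\rho/2}d_k+C_N\rho^{-N}.
\]
For large $\rho$, the coefficient of $m(\rho/4)$ is at most $4^{-N}/2$. Iteration shows that $\rho^Nm(\rho)$ is bounded, so $u$ is rapidly decreasing. Passing to the limit in $(A_0-z)G(z)\varphi=\varphi$ gives $(A_0-\lambda_0)u=-Du$. The claim is proved.

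(i) If $u\in L^2$ and $Au=\lambda_0u$, then
\[
-G(\lambda_0+i\e)Du=u+i\e G(\lambda_0+i\e)u\to u\quad\text{in }L^2,
\]
because $\lambda_0$ is not an eigenvalue of $A_0$. So $u$ solves \eqref{hom}. The solutions form a space of finite dimension, since $G(\lambda_0+i0)D$ is compact on $X^*$.

(ii) If the bound fails on every neighborhood, there are $z_m\to\lambda_0+i0$ and $f_m\to0$ in $X$ such that $u_m=(A-z_m)^{-1}f_m$ has norm one in $X^*$. We have $u_m=G(z_m)\varphi_m$ with $\varphi_m=f_m-Du_m$. Along a subsequence, $\varphi_m\to\varphi$ in $X$, and $\varphi\ne0$ because $1\le C\|\varphi_m\|_X$. Then $u_m\to u=G(\lambda_0+i0)\varphi$ locally, and $\varphi=-Du$. Thus $u$ is a nonzero solution of \eqref{hom}, and hence an eigenfunction. This is a contradiction.

Finally, the eigenprojection at $\lambda\in I$ is the strong limit of $-i\e(A-z)^{-1}$. It vanishes by the bound just proved.
\end{proof}

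\subsection{Removal of the cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to work near a given $\lambda_0>0$. Take $\Lambda>\lambda_0$, let $A$ be as in Proposition~\ref{prop:red}, and put $D=A-A_0$. Below $\Lambda$, the operators $A$ and $H$ have the same eigenvalues with the same multiplicities. By \eqref{same} and Corollary~\ref{cor:ssf}, we may replace $(H,H_0)$ by $(A,A_0)$ in the definitions of $Z_R$ and $\xi$.

Let $P$ be the projection onto $\ker(A-\lambda_0)$. By Lemma~\ref{lem:lap}(i), $P$ has finite rank and belongs to $\cA_1$. The operator $A'=A+\Lambda P$ satisfies $A'-A_0\in\cA_1$, and $\lambda_0$ is not one of its eigenvalues. On $(-\infty,\Lambda)$ we have
\begin{align*}
E_A(\lambda)&=E_{A'}(\lambda)+\one_{[\lambda_0,\infty)}(\lambda)P,\\
\xi(\lambda;A,A_0)&=\xi(\lambda;A',A_0)+\one_{[\lambda_0,\infty)}(\lambda)\Tr P\quad\text{a.e.}
\end{align*}
Moreover $\Tr[\vartheta_RP\vartheta_R]\to\Tr P$. We may therefore replace $A$ by $A'$, and assume that the conclusion of Lemma~\ref{lem:lap}(ii) holds on a neighborhood $I$ of $\lambda_0$. It remains to show that $\xi$ is continuous on $I$ and that $Z_R\to\xi$ uniformly there.

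Write
\[
Q(z):=(A-z)^{-1}-G(z)=-G(z)T(z)G(z),\qquad T(z)=D-D(A-z)^{-1}D .
\]
By Lemma~\ref{lem:lap}(ii),
\[
\|\one_kT(z)\one_j\|_1\le t_{jk}:=\|\one_kD\one_j\|_1+Cd_jd_k,\qquad\sum_{j,k}t_{jk}<\infty .
\]
Hence, for a bounded function $b$,
\[
\int_0^1\sup_{\lambda\in I}|\Tr[bQ(z)]|\,d\e\le\sum_{j,k}t_{jk}\kappa_{jk}(b),
\]
where
\[
\kappa_{jk}(b)=\int_0^1\sup_{\lambda\in I}\|\one_jG(z)bG(z)\one_k\|\,d\e .
\]
Lemma~\ref{lem:key} below states that $\kappa_{jk}(1)$ and $\kappa_{jk}(b_R)$ are uniformly bounded, and that $\kappa_{jk}(b_R)\to0$. For $\e\ge1$ we have $\|Q(z)\|_1\le\|D\|_1\e^{-2}$, and $\|b_RQ(z)\|_1\to0$ locally uniformly in $z$. Dominated convergence gives
\begin{equation}\label{two}
\int_0^\infty\sup_{\lambda\in I}|\Tr Q(z)|\,d\e<\infty,\qquad
\int_0^\infty\sup_{\lambda\in I}|\Tr[b_RQ(z)]|\,d\e\to0 .
\end{equation}

For $\tau>0$ let $f_\tau(s)=\frac12-\frac1\pi\arctan\frac{s-\lambda}\tau$. Then
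\begin{equation}\label{stone}
f_\tau(A)-f_\tau(A_0)=-\frac1\pi\Re\int_\tau^\infty Q(\lambda+i\e)\,d\e .
\end{equation}
By the trace formula, the trace of the left-hand side is the Poisson integral of $\xi(\cdot;A,A_0)$ at $\lambda+i\tau$. So, for almost every $\lambda\in I$,
\[
\xi(\lambda)=-\frac1\pi\Re\int_0^\infty\Tr Q(\lambda+i\e)\,d\e .
\]
The right-hand side is continuous on $I$ by \eqref{two}. We take it as the representative of $\xi$.

Since $A$ and $A_0$ have no eigenvalue in $I$, the left-hand side of \eqref{stone} tends strongly to $E_A(\lambda)-E_{A_0}(\lambda)$ as $\tau\downarrow0$. Since $\vartheta_R$ has compact support, Lemma~\ref{lem:free} gives $\|\vartheta_RQ(z)\vartheta_R\|_1\le C_R\sum_{j,k} t_{jk}$ for $\e\le1$. Thus, after multiplication by $\vartheta_R$ on both sides, the convergence holds in $\cI_1$. For every $\lambda\in I$ we conclude that
\[
Z_R(\lambda)-\xi(\lambda)=\frac1\pi\Re\int_0^\infty\Tr[b_RQ(\lambda+i\e)]\,d\e .
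\]
This tends to zero uniformly on $I$ by \eqref{two}.
\end{proof}

We still have to prove the estimate on $\kappa_{jk}$. It concerns only the free operator, and holds for any compact interval $I\subset(0,\Lambda)$.

\begin{lem}\label{lem:key}
We have $\kappa_{jk}(1)+\kappa_{jk}(b_R)\le C$ for all $j$, $k$ and $R$. For fixed $j$ and $k$, $\kappa_{jk}(b_R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Set $\gamma_\nu(m)=\jap{m}^{-n/2}\one_{\Gamma_\nu}(m)+\jap{m}^{-n-1}$. Note that $\int_0^1\jap{\e m}^{-2}d\e\le C\jap{m}^{-1}$. By Lemma~\ref{lem:free} and the Schwarz inequality in $\e$, the contribution of $G_\mu bG_\nu$ to $\kappa_{jk}(b)$ is at most
\begin{equation}\label{sum}
C\sum_l\gamma_\mu(j-l)\,\|\one_lb\|_\infty\,\gamma_\nu(l-k).
\end{equation}

\emph{Forward scattering.} Suppose that $\mu=0$, or $\nu=0$, or the supports of $\eta_\mu$ and $\eta_\nu$ meet. We show that
\[
\sum_l\gamma_\mu(j-l)\gamma_\nu(l-k)\le C .
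\]
Both assertions then follow for this contribution, the second by dominated convergence.

The terms containing a factor $\jap{\cdot}^{-n-1}$ have a bounded sum. In the remaining terms $\mu,\nu\ge1$, $j-l\in\Gamma_\mu$ and $l-k\in\Gamma_\nu$. The angle between $\omega_\mu$ and $\omega_\nu$ is at most $\pi/6$, so both cones lie in $\{x: x\cdot\omega_\nu\ge|x|/2\}$. Consequently
\[
|j-k|\le|j-l|+|l-k|\le2|j-k| .
\]
One of the two distances is at least $|j-k|/2$. The sum of these terms is therefore at most
\[
C\jap{j-k}^{-n/2}\sum_{|m|\le2|j-k|}\jap{m}^{-n/2}\le C .
\]

\emph{Scattering with a momentum transfer.} Suppose that $\mu,\nu\ge1$ and that the supports are disjoint. Choose a Schwartz function $\psi$ with $\int\psi=1$, such that $\hat\psi$ is supported in a ball about $0$ whose radius is less than the distance between the supports. Then $\eta_\mu(p)(\psi*b)\eta_\nu(p)=0$, and we may replace $b$ by $b-\psi*b$ in \eqref{sum}. For $b=1$ this gives zero.

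Put $\beta_R(l)=\|\one_l(b_R-\psi*b_R)\|_\infty$. These numbers are bounded, and they tend to zero for each $l$. For $x\in l+[0,1)^n$, following the segment from $x$ to $y$ through the closed cubes gives
\[
|b_R(x)-b_R(y)|\le C\sum_{|m|\le|x-y|+2\sqrt n}o_R(l+m).
\]
Integrating against $|\psi(x-y)|$, we get $\beta_R(l)\le C\sum_m\jap{m}^{-n-1}o_R(l+m)$. Hence $\beta_R$ also satisfies \eqref{adm}. Summation over dyadic shells yields
\[
\sum_{|l-j|>\rho}\jap{j-l}^{-n}\beta_R(l)\le C\rho^{-\delta}\qquad(\rho\ge1),
\]
uniformly in $j$ and $R$. So $\sum_l\jap{j-l}^{-n}\beta_R(l)$ is uniformly bounded, and it tends to zero for each $j$. Since
\[
\gamma_\mu(j-l)\gamma_\nu(l-k)\le C\bigl(\jap{j-l}^{-n}+\jap{l-k}^{-n}\bigr),
\]
the lemma follows.
\end{proof}

\section{A Nonlocal Counterexample}\label{sec:counter}

Without locality, the sum rule can fail at every point of an interval on which the SSF is continuous. The divergence comes from the logarithmic singularity of the Hilbert transform of a step function, with the step moving as $R$ grows. A similar mechanism appears in the counterexample of Muscalu, Tao and Thiele \cite{MTT} on multilinear maximal operators. Inner products are linear in the second argument.

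\begin{thm}\label{thm:counter}
Let $n\ge2$, let $I\subset(0,\infty)$ be a compact interval, and let $\vartheta_R$ be any admissible family. There is $\varphi\in L^2(\re^n)$ such that, for $H=H_0+\jap{\varphi,\cdot}\varphi$, the SSF is continuous on $I$ and
\[
\liminf_{R\to\infty}Z_R(\lambda)=-\infty\qquad\text{for every }\lambda\in I .
\]
\end{thm}

\begin{proof}
As before, $z=\lambda+i\e$ with $\lambda\in I$ and $0<\e\le1$, unless otherwise stated.

\emph{The spectral densities.} Choose a real $\zeta\in C_0^\infty((0,\infty))$ equal to $1$ near $I$, and take $\Lambda>\max\supp\zeta$. Choose a real $\psi\in C_0^\infty((-1,1))$ with $\sum_{l\in\ze}\psi(s-l)^2=1$, and put $\delta_m=\exp(-4^m)$. List the nonzero functions
\[
2^{-m/2}\zeta(s)\psi(s/\delta_m-l),\qquad m\ge1,\ l\in\ze,
\]
as $\zeta_1,\zeta_2,\dots$, in the lexicographic order of $(m,l)$. Then $w_N=\sum_{k\le N}\zeta_k^2$ increases to $w_\infty=\zeta^2$. The Cauchy transforms
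\[
\Psi_N(z)=\int\frac{w_N(s)}{s-z}\,ds\qquad(N\le\infty)
\]
are smooth up to $\e=0$, and $|\Psi_N(z)|\le C\log(2/\e)$ uniformly in $N$. Fix $\theta>0$ such that $\Im\Psi_\infty(z)\ge2\theta$ for all our $z$.

Given $\lambda\in I$ and a large $m$, choose $l$ with $\lambda-3\delta_m<l\delta_m\le\lambda-2\delta_m$, and let $N(m)$ be the index of $(m,l)$. The function $w_{N(m)}-(1-2^{1-m})\zeta^2$ lies between $0$ and $2^{-m}\zeta^2$. It equals $2^{-m}\zeta^2$ for $s\le\lambda-3\delta_m$ and vanishes for $s\ge\lambda-\delta_m$. Hence
\begin{equation}\label{log}
\Psi_{N(m)}(\lambda+i0)=2^{-m}\log\delta_m+O(1)=-2^m+O(1).
\end{equation}

\emph{The vector $\varphi$.} For each $k$, take a radial Schwartz function whose spectral measure for $H_0$ is $\zeta_k(s)^2ds$, and let $\varphi_k$ be its translate by a vector $y_k$. Put
\begin{gather*}
\Phi_N=\sum_{k\le N}\varphi_k,\qquad F_N(z)=\jap{\Phi_N,r_0(z)\Phi_N},\\
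q_{K,N}(z)=\jap{\Phi_N,r_0(z)\vartheta_{R_K}^2r_0(z)\Phi_N}.
\end{gather*}
Then $F_N=\Psi_N+\sum_{k\le N}e_k$, where
\[
e_k(z)=\jap{\Phi_{k-1},r_0(z)\varphi_k}+\jap{\varphi_k,r_0(z)\Phi_{k-1}}.
\]
We choose $y_1,R_1,y_2,R_2,\dots$ in this order.

Since $n\ge2$, \eqref{hankel} gives $|k_z(x)|+\e^{3/4}|\partial_zk_z(x)|\le C|x|^{-1/4}$ for $|x|\ge1$. Therefore, as $|y_N|\to\infty$, the quantities $e_N$, $\e^{3/4}e_N'$, $\|\vartheta_{R_K}r_0(z)\varphi_N\|$ and $\|\vartheta_{R_K}r_0(\bar z)\varphi_N\|$ with $K<N$ tend to zero uniformly in $z$. We can thus choose $y_N$ so that, for all $z$,
\begin{gather*}
\sum_{k<N}|\jap{\varphi_k,\varphi_N}|\le2^{-N},\qquad|e_N|+\e^{3/4}|e_N'|\le2^{-N}\theta,\\
|q_{K,N}-q_{K,N-1}|\le2^{-N}\qquad(K<N).
\end{gather*}
Next, $\Phi_N\in X$, and the resolvents of $H_0$ and $A_0$ agree on $\Phi_N$. By Lemma~\ref{lem:key} and dominated convergence, we can choose $R_N\ge N$ so that
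\[
\int_0^1\sup_{\lambda\in I}|q_{N,N}(z)-F_N'(z)|\,d\e\le1 .
\]

Since $\sum_k\|\varphi_k\|^2=\int\zeta^2$, the sequence $\Phi_N$ converges in $L^2$. Let $\varphi$ be its limit, and let $F$ and $q_K$ be the limits of $F_N$ and $q_{K,N}$. By construction,
\begin{equation}\label{Fq}
|F-\Psi_\infty|\le\theta,\qquad|F'|\le C\e^{-3/4},\qquad\int_0^1|q_N-\Psi_N'|\,d\e\le C,
\end{equation}
uniformly in $N$ and $\lambda$. So $F$ extends continuously to $\e=0$, with $\Im F\ge\theta$. The function $t=(1+F)^{-1}$ satisfies
\begin{equation}\label{tb}
|t|\le C,\qquad|t'|\le C\e^{-3/4},\qquad\Im t(\lambda+i0)<0 .
\end{equation}
In particular, the SSF $\xi(\lambda)=-\pi^{-1}\arg(1+F(\lambda+i0))$ is continuous on $I$. Also $H$ has no eigenvalue in $I$, since $\jap{\varphi,(H-z)^{-1}\varphi}=tF$ is bounded and no eigenvector can be orthogonal to $\varphi$.

\emph{The excess charge.} For all $\e>0$, the rank one resolvent formula gives
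\[
\Tr\bigl[\vartheta_{R_N}((H-z)^{-1}-r_0(z))\vartheta_{R_N}\bigr]=-t(z)q_N(z).
\]
For $\e\ge1$ this is $O(\e^{-2})$, uniformly in $N$. We use \eqref{stone} for the pair $(H,H_0)$. The projection $E_{H_0}(\Lambda)$ reduces $H$, and $H=H_0$ on its kernel. Since $\vartheta_RE_{H_0}(\Lambda)\in\cI_2$, the strong limit $\tau\downarrow0$ may again be taken under the cutoff trace. With \eqref{Fq} and \eqref{tb} we obtain
\[
\pi Z_{R_N}(\lambda)=\Re\int_0^\infty tq_N\,d\e=\Re\int_0^1t\Psi_N'\,d\e+O(1).
\]
Now integrate by parts. The boundary term at $\e=1$ is bounded uniformly in $N$, and so is $\int_0^1|t'\Psi_N|\,d\e$. Hence
\[
\pi Z_{R_N}(\lambda)=-\Im\bigl[t(\lambda+i0)\Psi_N(\lambda+i0)\bigr]+O(1).
\]
For $N=N(m)$, \eqref{log} shows that the right-hand side is $2^m\Im t(\lambda+i0)+O(1)$. By \eqref{tb}, this tends to $-\infty$.
\end{proof}

\end{document}
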